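\documentclass[12pt,a4paper]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\lv}{\mathtt{l}}
\newcommand{\cc}{\mathtt{c}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Hom}{\mathrm{Hom}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

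\begin{document}
\title[Virasoro modules with a locally finite element]{Simple Virasoro modules with a locally finite element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple Virasoro modules on which at least one element outside the Cartan subalgebra acts locally
finitely. The element is arbitrary, whereas earlier results concern root vectors. Up to the Chevalley involution,
these modules are induced from simple modules over finite dimensional solvable Lie algebras attached to finitely
many points of the line, and possibly tensored with a highest weight module. The case where the only point is the
origin is the theorem of Mazorchuk and Zhao. We also solve the isomorphism problem, describe the locally finite
elements of each module, and extend the classification to projective representations of the Lie algebra of vector
fields on any smooth affine curve.
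\end{abstract}
\maketitle

\section{Introduction and formulation of the results}\label{s1}

Throughout, the ground field is $\C$, the symbol $\Z_+$ stands for $\{0,1,2,\dots\}$, and $U(\fa)$ is the enveloping
algebra of a Lie algebra $\fa$. An element $x$ acts {\em locally finitely} on a module $M$ if $\dim\C[x]v<\infty$ for
all $v\in M$, and {\em locally nilpotently} if each $v\in M$ is killed by a power of $x$.

We realize the {\em Virasoro algebra} as $\V=\C[t,t^{-1}]\partial\oplus\C\cc$, where $\partial=d/dt$, the element
$\cc$ is central, and
\begin{equation}\label{eqbr}
[f\partial,g\partial]=(fg'-f'g)\partial+\tfrac{1}{12}\mathrm{Res}_0(f'''g)\,\cc .
\end{equation}
For $\lv_i:=t^{i+1}\partial$ this reads $[\lv_i,\lv_j]=(j-i)\lv_{i+j}+\delta_{i,-j}\frac{i^3-i}{12}\cc$.
Put $\fh:=\C\lv_0\oplus\C\cc$ and $\fw:=\C[t]\partial$, and let $\V_{\pm}$ be the span of the $\lv_i$ with $\pm i\geq 0$.
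The twist of a module $L$ by the involution $\omega:\lv_i\mapsto-\lv_{-i}$, $\cc\mapsto-\cc$ is written $L^\omega$.
By $L(\theta,h)$ we mean the simple highest weight module with central charge $\theta$ and highest $\lv_0$-weight $h$.

Mazorchuk and Zhao \cite{MZ} determined the simple modules on which all $\lv_i$ with large $i$ act locally finitely.
These are the highest weight modules and certain modules induced from the solvable algebras
$\fa_k:=\V_+/\langle \lv_i:i>k\rangle$. All of them are {\em smooth}, that is, each vector is killed by $\lv_i$ for
large $i$. Ma, Nguyen, Tantubay and Zhao \cite{MNTZ} later showed that local finiteness of a single root vector of
positive degree is enough for smoothness. As far as we know, this is the strongest result of its kind so far.
Meanwhile, many simple modules which are not smooth were constructed in \cite{LZ,MW,TZ1,TZ2,OW,Ph}. They typically
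do admit locally finite elements, but inhomogeneous ones, such as $\lv_1-\lv_0$.

In this paper we drop all restrictions on the shape of the element. The answer is longer than the list in \cite{MZ},
because the zeros of the vector field enter. For a finite set $S\subset\C$ put $p_S:=\prod_{a\in S}(t-a)$ and
\begin{displaymath}
\fp_S:=\begin{cases}p_S\,\C[t]\partial\oplus\C\cc,&0\in S;\\ p_S\,\C[t,t^{-1}]\partial\oplus\C\cc,&0\notin S.\end{cases}
\end{displaymath}
For $\bk=(k_a)\in\Z_+^S$ put $\fa_\bk:=\bigoplus_{a\in S}\fa_{k_a}$, and let $\lv_i^a$ be the copy of $\lv_i$ in the
summand indexed by $a$. Taylor expansion gives an epimorphism of Lie algebras
\begin{displaymath}
\fp_S\to\fa_\bk,\qquad f\partial\mapsto\sum_{a\in S}\sum_{i=0}^{k_a}\frac{f^{(i+1)}(a)}{(i+1)!}\,\lv_i^a,\qquad \cc\mapsto 0.
\end{displaymath}
We call a nonzero $\fa_\bk$-module $N$ {\em regular} if every $\lv^a_{k_a}$ acts injectively on $N$ and, in case
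$0\in S$, we have $k_0\geq1$. We view $N$ as a $\fp_S$-module on which $\cc$ acts by a scalar $\theta$, where
$\theta=0$ if $0\notin S$, and set
\begin{displaymath}
\Ind^S_\theta(N):=U(\V)\otimes_{U(\fp_S)}N.
\end{displaymath}
The set $S$ may be empty, and then $\Ind_0^S(\C)$ is the trivial module.

\begin{theorem}\label{thm1}
Let $N$ be a simple regular $\fa_\bk$-module and $\theta,h\in\C$. The following $\V$-modules are simple:
\begin{enumerate}[$($I$)$]
\item\label{typeI} $\Ind_\theta^S(N)$, where $0\in S$;
\item\label{typeII} $L(\theta,h)\otimes\Ind_0^S(N)$, where $0\notin S$.
\end{enumerate}
Two of them are isomorphic if and only if they have the same $S$, $\bk$, $\theta$ (and $h$), and isomorphic $N$.
\end{theorem}

The proof is in Section~\ref{s2}. Our main result says that this construction is exhaustive.

\begin{theorem}\label{thm2}
For a simple $\V$-module $L$ the following are equivalent:
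\begin{enumerate}[$($a$)$]
\item\label{2a} Some element of $\V\setminus\fh$ acts locally finitely on $L$.
\item\label{2b} Some element of $\V\setminus\C\cc$ acts locally nilpotently on $L$.
\item\label{2c} There is a nonzero $v\in L$ such that $\V_+v$ or $\V_-v$ is finite dimensional.
\item\label{2d} $L$ or $L^\omega$ is isomorphic to a module from Theorem~\ref{thm1}.
\end{enumerate}
\end{theorem}

Thus a simple module with a non-central locally finite element is either a weight module or, up to $\omega$, one of
the modules \eqref{typeI} and \eqref{typeII}. The next statement tells us which of these go with a given element.

\begin{theorem}\label{thm3}
Let $L$ be a module from Theorem~\ref{thm1}. An element $x\in\V$ acts locally finitely on $L$ if and only if both of
the following hold:
\begin{enumerate}[$($a$)$]
\item\label{3a} $x\in\fp_S$, and the image of $x$ in $\fa_\bk$ acts locally finitely on $N$;
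\item\label{3b} if $L$ has type \eqref{typeII} and $(\theta,h)\neq(0,0)$, then $x\in\V_+\oplus\C\cc$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm2} and \ref{thm3} are proved in Section~\ref{s3}. The central step, Proposition~\ref{propkey},
holds for all modules, simple or not. In Section~\ref{s4} we locate the known modules in our list and show that the
list contains modules which are not tensor products of one-point modules. We also show that condition~\eqref{2a} of
Theorem~\ref{thm2} is sharp: one can neither allow elements of $\fh$, nor pass to the enveloping algebra, nor test
finiteness on a single vector. As in \cite{MZ}, the classification is a reduction to finite dimensional Lie
algebras. We do not classify the simple $\fa_\bk$-modules; by Subsection~\ref{s4.3}, doing so would include
classifying the simple modules over all Weyl algebras. Finally, Theorem~\ref{thm4} in Section~\ref{s5} extends the
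classification to every smooth affine curve.

Several ideas below come from earlier work. The leading term argument of Lemma~\ref{lemind} is that of \cite{MZ};
for $\fw$ it goes back to Rudakov \cite{Ru}, see also \cite{BFN,LC}. Commuting relations on a vector with a
locally finite root vector is the method of \cite{MZ,MNTZ}. Subalgebras of finite codimension were described by
Petukhov and Sierra \cite{PS}, and subalgebras for general curves are studied in \cite{BI}; we give a short proof
of the part we need. Separating an action into commuting actions at different points is modelled on Li's work
\cite{Li} on affine algebras.

\section{Proof of Theorem~\ref{thm1}}\label{s2}

\subsection{Local algebras}\label{s2.1}

In this and the next two subsections, $S$ is an abstract finite set whose elements are divided into {\em punctures}
and {\em ordinary points}. For a puncture $a$ put $\fg_a:=\C((z))\partial\oplus\C\cc$, with the bracket
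\eqref{eqbr}, and $e_a:=0$. For an ordinary point put $\fg_a:=\C[[z]]\partial$ and $e_a:=-1$. In $\fg_a$ we have the
elements $\lv_i^a:=z^{i+1}\partial$ and the subalgebras
\begin{displaymath}
\fg_a^{(k)}:=z^{k+2}\C[[z]]\partial\quad(k\geq-1),\qquad \fn_a:=\langle\lv_i^a\in\fg_a:i<0\rangle .
\end{displaymath}
Let $\fb_a$ be $\fg_a^{(-1)}$, with $\C\cc$ added at a puncture. Then $\fg_a=\fn_a\oplus\fb_a$, and each $\fg_a^{(k)}$ is
an ideal of $\fb_a$. We write $\fg_S$, $\fb_S$ and $\fg_S^{(k)}$ for the direct sums over $a\in S$.

A vector in a $\fg_S$-module is {\em smooth} if it is killed by some $\fg_S^{(n)}$, and a module is smooth if all its
vectors are. For $y\in\fg_S$ and any $n$ we have
\begin{equation}\label{eqcont}
[\fg_S^{(m)},y]\subset\fg_S^{(n)}\quad\text{for all large }m,
\end{equation}
so the smooth vectors form a submodule. By the PBW theorem, a simple smooth module has at most countable dimension.
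We will use Schur's lemma in this form: a simple module of at most countable dimension has only scalar endomorphisms.
For a $\fg_S$-module $M$, let $M^\bk$ be the $\fb_S$-submodule of vectors killed by all $\fg_a^{(k_a)}$, $a\in S$.

A nonzero $\fa_\bk$-module $N$ is {\em regular} if, for all $a\in S$, we have $k_a>e_a$ and $\lv^a_{k_a}$ acts injectively.
After a central charge is chosen at each puncture, $N$ is a $\fb_S$-module, and
\begin{displaymath}
I_S(N):=U(\fg_S)\otimes_{U(\fb_S)}N
\end{displaymath}
is smooth. We identify $N$ with $1\otimes N$.

\subsection{Induced modules}\label{s2.2}

\begin{lemma}\label{lemind}
Let $N$ be regular. Then $I_S(N)^\bk=N$, and every nonzero submodule of $I_S(N)$ has nonzero intersection with $N$.
In particular, $I_S(N)$ is simple if and only if $N$ is.
\end{lemma}

\begin{proof}
Suppose first that $S=\{a\}$, and drop the index $a$. Then $I_S(N)=U(\fn)\otimes N$. We say that a monomial
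$\lv_{-j_1}\cdots\lv_{-j_d}$ has {\em length} $d$ and {\em weight} $j_1+\dots+j_d$. Let $F_w$ be the span of all
$u\otimes N$, where $u$ is a monomial of weight at most $w$; thus $F_0=N$. It suffices to prove the following claim:
if $w>0$ and $v\in F_w\setminus F_{w-1}$, then $0\neq\lv_{k+q}v\in F_{w-1}$ for some $q\geq1$.

At an ordinary point we have $v=\sum_{j\leq w}\lv_{-1}^j\otimes v_j$ with $v_w\neq0$, and
\begin{displaymath}
\lv_{k+w}v=(-1)^w\,\frac{(k+w+1)!}{(k+1)!}\;1\otimes\lv_kv_w\neq0.
\end{displaymath}

At a puncture we have $k\geq1$. Write $v$ in terms of ordered monomials, and let $d$ be the greatest length of a
monomial of weight $w$ which occurs. Collect the terms of weight $w$ and length $d$, and replace each $\lv_{-j}$ by a
commuting variable $y_j$. This gives a nonzero $\sigma\in\C[y_1,y_2,\dots]\otimes N$. Choose $q$ such that $y_q$
occurs in $\sigma$.

Moving $\lv_{k+q}$ to the right through a monomial of weight $w'\leq w$ produces terms $u\,y\otimes v'$ with
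$v'\in N$. Here $u$ is a subword of the monomial, and $y$ is an iterated bracket of $\lv_{k+q}$ with the omitted
letters. If these have total weight $s$, then $y$ has degree $k+q-s$. So the term vanishes for $s<q$, lies in
$F_{w'-s}$ for $q\leq s\leq k+q$, and lies in $F_{w'-k-q}$ for $s>k+q$. Hence $\lv_{k+q}v\in F_{w-q}$, and, since
$k\geq1$, only terms with $w'=w$ and $s=q$ contribute in weight $w-q$. These have length at most $d-1$, with equality
only when one letter $\lv_{-q}$ is omitted from a monomial of length $d$. The part of $\lv_{k+q}v$ of weight $w-q$
and length $d-1$ therefore corresponds to
\begin{displaymath}
-(k+2q)\Big(\frac{\partial}{\partial y_q}\otimes\lv_k\Big)\sigma\neq0 .
\end{displaymath}
This proves the claim.

For general $S$, pick $a\in S$. The module $I_S(N)$ is induced from $\fb_a$ to $\fg_a$ from $I_{S\setminus\{a\}}(N)$.
As a $\fb_a$-module, the latter is a direct sum of copies of $N$, so it is regular. The first two assertions follow
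by induction on $|S|$. The last one follows from the second and the PBW theorem.
\end{proof}

\subsection{Simple smooth modules at several points}\label{s2.3}

We call a $\fg_a$-module {\em elementary} if it is some $L(\theta,h)$, when $a$ is a puncture, or the trivial one
dimensional module, when $a$ is ordinary. By Schur's lemma and the Jacobson density theorem, we have:
\begin{equation}\label{eqdens}
\parbox{0.82\textwidth}{if $L_a$ is elementary and $M$ is a $\fg_{S\setminus\{a\}}$-module, then the
$\fg_S$-submodules of $L_a\otimes M$ are the $L_a\otimes M'$, where $M'$ is a submodule of $M$.}
\end{equation}

\begin{lemma}\label{lemsplit}
Let $L$ be a simple smooth $\fg_S$-module in which $\fg_a^{(e_a)}$ kills a nonzero vector. Then $L\cong L_a\otimes L'$,
where $L_a$ is elementary and $L'$ is a simple smooth $\fg_{S\setminus\{a\}}$-module.
\end{lemma}

\begin{proof}
We omit the superscript $a$ on $\lv_i$. The space $K\neq0$ of vectors killed by $\fg_a^{(e_a)}$ is stable under
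$\mathfrak{q}:=\fb_a\oplus\fg_{S\setminus\{a\}}$, so $L=U(\fn_a)K$.

Let $a$ be ordinary. Then $\fb_aK=0$, and $\lv_{-1}K$ is $\mathfrak{q}$-stable as well. Thus $\sum_{j\geq1}\lv_{-1}^jK$
is a submodule of $L$. It is proper, because $\lv_0$ acts on $\lv_{-1}^jK$ by $-j$. Hence it is zero, and $\fg_aL=0$.

Let $a$ be a puncture, with central charge $\theta$. We first show that $\lv_0$ has an eigenvector in $K$. Otherwise
$K$ is torsion free over $\C[\lv_0]$. Consider $\tilde L:=U(\fg_a)\otimes_{U(\fb_a)}K$, filtered by weight as above.
For $w>0$ choose a basis $\{u_j\}$ of the weight $w$ part of $U(\fn_a)$ and a basis $\{u_i^+\}$ of the degree $w$ part of
$U(\langle\lv_s:s>0\rangle)$. Then $u_i^+F_{w-1}=0$, and there are polynomials $Q_{ij}$ with
$u_i^+(u_j\otimes v)=Q_{ij}(\lv_0)v$ for all $v\in K$. The determinant $\det(Q_{ij})$ is the Kac determinant, which for
every fixed $\theta$ is a nonzero polynomial in $\lv_0$, see \cite[Lecture~8]{KR}. So each element of
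$F_w\setminus F_{w-1}$ is sent to a nonzero element of $K$ by some $u_i^+$. It follows that the surjection
$\tilde L\to L$ is injective, and hence that $K$ is a simple $\mathfrak{q}$-module. But $\lv_0$ acts as an
endomorphism of this module, so it is a scalar. This is a contradiction.

Now let $L'\subset K$ be a nonzero eigenspace of $\lv_0$, with eigenvalue $h$. Then $L$ is a quotient of $M\otimes L'$,
where $M$ is the Verma module covering $L(\theta,h)$. If $M'$ is the maximal submodule of $M$, then the image of
$M'\otimes L'$ is a submodule of $L$ without the weight $h$, so it is zero. We obtain a surjection
$L(\theta,h)\otimes L'\to L$ which is injective on $L'$. By \eqref{eqdens}, it is bijective and $L'$ is simple.
\end{proof}

\begin{proposition}\label{proploc}
The simple smooth $\fg_S$-modules are exactly the modules
\begin{displaymath}
L=\Big(\bigotimes_{a\in S\setminus T}L_a\Big)\otimes I_T(N),
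\end{displaymath}
where $T\subset S$, each $L_a$ is elementary, and $N$ is a simple regular $\fa_\bk$-module with $\bk\in\Z_+^T$.
The module $L$ determines $T$, $\bk$, the central charges, and the isomorphism classes of the $L_a$ and of $N$.
\end{proposition}

\begin{proof}
These modules are smooth, and they are simple by Lemma~\ref{lemind} and \eqref{eqdens}. Conversely, let $L$ be simple
and smooth. Among the tuples $\bk=(k_a)_{a\in S}$ with $k_a\geq e_a$ and $L^\bk\neq0$, choose one which is minimal for
the product order. If $k_a=e_a$ for some $a$, we apply Lemma~\ref{lemsplit} and induction on $|S|$. Otherwise
$N:=L^\bk$ is regular, by minimality. The natural surjection $I_S(N)\to L$ is then injective by Lemma~\ref{lemind},
and so $N$ is simple.

For uniqueness, consider the least $k\geq e_a$ such that $\fg_a^{(k)}$ kills a nonzero vector of $L$. For $a\notin T$
it is $e_a$. For $a\in T$ it is $k_a>e_a$, by Lemma~\ref{lemind}, since over $\fg_a$ the module $L$ is induced from a
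regular module. This recovers $T$ and $\bk$. The restrictions of $L$ to $\fg_a$, $a\notin T$, and to $\fg_T$ are direct
sums of copies of the simple modules $L_a$ and $I_T(N)$, respectively. Finally, $N=I_T(N)^\bk$.
\end{proof}

\subsection{The argument}\label{s2.4}

Let $S\subset\C$ be a finite set containing $0$. We declare $0$ to be the only puncture. Expansion in $z=t-a$ at the
points $a\in S$ gives a homomorphism $\iota:\V\to\fg_S$, which sends $\cc$ to the central element of $\fg_0$. By the
Chinese remainder theorem, it induces bijections
\begin{equation}\label{eqcrt}
\V/p_S^{n+2}\fw\;\cong\;\fg_S/\fg_S^{(n)},\qquad n\geq-1.
\end{equation}
We call a vector in a $\V$-module {\em $S$-smooth} if it is killed by $p_S^n\fw$ for some $n$. By \eqref{eqcont} and
\eqref{eqcrt}, the $S$-smooth vectors form a submodule.

Suppose that all vectors of $M$ are $S$-smooth. For $y\in\fg_S$ and $v\in M$ define $yv:=\tilde yv$, where
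$\tilde y\in\V$ satisfies $\iota(\tilde y)-y\in\fg_S^{(n)}$ and $n$ is large. This is independent of the choices by
\eqref{eqcrt}, and respects brackets by \eqref{eqcont}. It is the only smooth action of $\fg_S$ extending that of $\V$.
So pullback along $\iota$ identifies smooth $\fg_S$-modules with $S$-smooth $\V$-modules, and submodules and
homomorphisms are the same on both sides.

For $T\subset S$, the preimage of $\fb_T$ under $\V\to\fg_T$ is $\fp_T$, and
\begin{equation}\label{eqquot}
\V/\fp_T\cong\fg_T/\fb_T.
\end{equation}
By the PBW theorem, the pullback of $I_T(N)$ is therefore $\Ind_\theta^T(N)$. Now Proposition~\ref{proploc} says:
\begin{equation}\label{eqlist}
\parbox{0.82\textwidth}{the simple $S$-smooth $\V$-modules are exactly the modules \eqref{typeI} and \eqref{typeII}
built on subsets of $S$, and each of them determines its data.}
\end{equation}
As $S$ can be taken arbitrarily large, Theorem~\ref{thm1} follows.

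\section{Proof of Theorems~\ref{thm2} and \ref{thm3}}\label{s3}

\subsection{Subalgebras of finite codimension}\label{s3.1}

Let $Y$ be a smooth irreducible affine curve and $\Vect(Y)$ its Lie algebra of regular vector fields. In this section
only $Y=\C$ and $Y=\C^*$ are needed. Since $\dim Y=1$, we have $\xi(f)\eta=\eta(f)\xi$, and hence
\begin{equation}\label{eqid}
[\xi,f\eta]-[f\xi,\eta]=2\,\xi(f)\,\eta,\qquad \xi,\eta\in\Vect(Y),\quad f\in\mathcal{O}(Y).
\end{equation}

\begin{lemma}\label{lemcodim}
Let $\fk\subset\Vect(Y)$ be a subalgebra of finite codimension. Then
$J:=\{g\in\mathcal{O}(Y):g\Vect(Y)\subset\fk\}$ is a nonzero ideal. Any $x\in\Vect(Y)$ with $[x,\fk]\subset\fk$
vanishes at all zeros of $J$.
\end{lemma}

\begin{proof}
The kernel $\fk'$ of the action of $\fk$ on $\Vect(Y)/\fk$ has finite codimension in $\Vect(Y)$. So, for a fixed
nonconstant $f$, there is $\xi\neq0$ with $\xi,f\xi\in\fk'$. By \eqref{eqid}, $0\neq\xi(f)\in J$. Next, the identity
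$x(g)\eta=[x,g\eta]-g[x,\eta]$ shows that $x(J)\subset J$. If $x$ did not vanish at a zero $a$ of $J$, then applying
$x$ to an element of $J$ of least order at $a$ would lower this order.
\end{proof}

\subsection{\eqref{2a}$\Rightarrow$\eqref{2c}}\label{s3.2}

After twisting by $\omega$, if necessary, we may assume that the locally finite element involves some $\lv_i$ with
$i>0$. Since $p_S^r\fw$ has finite codimension in $\fw\supset\V_+$, the implication is contained in the following
statement.

\begin{proposition}\label{propkey}
Let $x=f\partial+\gamma\cc$, where $f\partial=\sum_{i=m}^n\alpha_i\lv_i$ with $\alpha_m\alpha_n\neq0$ and $n\geq1$. Let $S$
consist of $0$ and the nonzero roots of $f$. If $x$ acts locally finitely on a $\V$-module $M$, then every vector of
$M$ is $S$-smooth.
\end{proposition}

\begin{proof}
Take $v\in M$, put $E:=\C[x]v$, and let $\fk\subset\V$ be the annihilator of $E$. This is a subalgebra. The action
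map $\V\to\Hom_\C(E,M)$ has kernel $\fk$ and intertwines $\ad x$ with the natural action of $x$. The latter is locally
finite, because $\dim E<\infty$. Hence $[x,\fk]\subset\fk$, and $\V/\fk$ is a torsion module over $\C[\ad x]$.

Modulo $\C\cc$, the bracket $[x,\lv_j]$ involves only $\lv_{j+m},\dots,\lv_{j+n}$, and the two extreme coefficients are
$(j-m)\alpha_m$ and $(j-n)\alpha_n$.

If $m\geq0$, it follows that $\fw$ is a $\C[\ad x]$-module generated by $\lv_{-1},\dots,\lv_{2n}$. Then
$\fw/(\fk\cap\fw)$ is finitely generated and torsion, so it is finite dimensional. Lemma~\ref{lemcodim} for $Y=\C$
gives $p_S^r\fw\subset\fk$ for some $r$.

If $m<0$, we use the brackets with $j>n$ and those with $j<m$ to see that $\V$ is generated over $\C[\ad x]$ by
$\cc,\lv_{2m},\dots,\lv_{2n}$. So $\fk$ has finite codimension in $\V$. Applying Lemma~\ref{lemcodim} to its image in
$\Vect(\C^*)$, we get $p_S^r\fw\subset\fk+\C\cc$ for some $r$. Therefore $\fk$ contains
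$[p_S^r\fw,p_S^r\fw]=p_S^{2r}[\fw,\fw]=p_S^{2r}\fw$.
\end{proof}

\subsection{\eqref{2c}$\Rightarrow$\eqref{2d}}\label{s3.3}

Up to $\omega$, we may assume that $\dim\V_+v<\infty$. The annihilator of $v$ in $\fw$ is then a subalgebra of finite
codimension. By Lemma~\ref{lemcodim}, the vector $v$ is $S$-smooth for some finite $S\ni0$. As $L$ is simple, all its
vectors are $S$-smooth, and \eqref{eqlist} applies.

\subsection{\eqref{2d}$\Rightarrow$\eqref{2b}}\label{s3.4}

We may assume that $L$ itself is a module from Theorem~\ref{thm1}. The PBW filtration of $\Ind_\theta^S(N)$ is
$\fp_S$-stable, and the associated graded $\fp_S$-module is
\begin{equation}\label{eqgr}
\mathrm{Sym}(\V/\fp_S)\otimes N.
\end{equation}
Take $x:=p_{S\cup\{0\}}^r\partial$, where $r\geq2$ and $r\geq k_a+2$ for all $a\in S$. Then $xN=0$. By \eqref{eqquot},
$x$ acts locally nilpotently on $\V/\fp_S$, since it raises the order at each point of $S$. So $x$ is locally
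nilpotent on \eqref{eqgr}, and hence on $\Ind_\theta^S(N)$. It is also locally nilpotent on $L(\theta,h)$, and hence
on $L$.

\subsection{\eqref{2b}$\Rightarrow$\eqref{2a}}\label{s3.5}

Only the case where the locally nilpotent element lies in $\fh\setminus\C\cc$ needs attention. Then $L$ is a single
generalized eigenspace of $\lv_0$. As $\lv_i$ shifts eigenvalues by $i$, we get $\lv_1L=0$. Theorem~\ref{thm2} is proved.

\subsection{The locally finite elements}\label{s3.6}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Consider first $\Ind_\theta^S(N)$. If $x\notin\fp_S$ and $0\neq v\in N$, then the vectors $x^j\otimes v$ are linearly
independent by the PBW theorem. If $x\in\fp_S$, then $x$ is locally finite on $\V/\fp_S$ by \eqref{eqquot}. By
\eqref{eqgr}, it is then locally finite on $\Ind_\theta^S(N)$ if and only if it is so on $N$. This gives
condition~\eqref{3a}.

Next consider $L(\theta,h)$, with highest weight vector $v$. All elements of $\V_+\oplus\C\cc$ act locally finitely.
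Suppose that some other element does. Then Proposition~\ref{propkey}, applied to $L(\theta,h)^\omega$, gives
$\dim\V_-v<\infty$. Comparing weights, we get $\lv_{-j}v=0$ for all large $j$. These $\lv_{-j}$ and the $\lv_i$ with $i>0$
generate $\V$, so $(\theta,h)=(0,0)$. This gives condition~\eqref{3b}.

It remains to see that $x$ is locally finite on a nonzero tensor product $M_1\otimes M_2$ only if it is so on both
factors, the converse being clear. Let $v_1\in M_1$ and $0\neq v_2\in M_2$. There is a finite dimensional
$E\subset M_1$ with $\C[x](v_1\otimes v_2)\subset E\otimes M_2$. Expanding $x^j(v_1\otimes v_2)$, we get $x^jv_1\in E$ by
induction on $j$. The same argument applies to $M_2$.
\end{proof}

\begin{corollary}\label{cor}
Let $L$ be any simple $\V$-module.
\begin{enumerate}[$($a$)$]
\item The elements acting locally finitely on $L$ form a subalgebra. It is $\C\cc$, or $\fh$, or has finite
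codimension in one of $\V$, $\V_+\oplus\C\cc$ and $\V_-\oplus\C\cc$.
\item If one of these elements has terms of both positive and negative degree, then $L\cong\Ind_0^S(N)$ with
$0\notin S$. In particular, $L$ has central charge zero.
\end{enumerate}
\end{corollary}

\begin{proof}
If all locally finite elements lie in $\fh$, they form $\C\cc$ or $\fh$. Otherwise the first claim follows from
Theorems~\ref{thm2} and \ref{thm3} and the Fernando--Kac theorem \cite{Fe}: the elements of a finite dimensional
Lie algebra which act locally finitely on a finitely generated module form a subalgebra. In the second claim, $L$ is
a module from Theorem~\ref{thm1} by Proposition~\ref{propkey} and \eqref{eqlist}. Theorem~\ref{thm3} then excludes type
\eqref{typeI} and forces $(\theta,h)=(0,0)$.
\end{proof}

\section{Known and new simple Virasoro modules}\label{s4}

\subsection{Modules of Mazorchuk and Zhao}\label{s4.1}

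For $S=\{0\}$, Theorem~\ref{thm1} gives the induced modules of \cite{MZ}, and for $S=\emptyset$ it gives the highest
weight modules. For $x=\lv_k$, $k\geq1$, Proposition~\ref{propkey} and \eqref{eqlist} recover the classification
of \cite{MZ} in the stronger form due to \cite{MNTZ}.

These are essentially the only elements which force smoothness. Indeed, if $f$ is not a monomial, it has a root
$a\neq0$. By Theorem~\ref{thm3}, the element $f\partial$ acts locally finitely on $\Ind_0^{\{a\}}(N)$ for every one
dimensional regular $\fa_0$-module $N$. This module is not smooth, by \eqref{eqlist} and Theorem~\ref{thm1}.

\subsection{Modules of L\"u--Zhao, Tan--Zhao and Ondrus--Wiesner}\label{s4.2}

The modules $\Ind_0^{\{a\}}(N)$ just mentioned are the simple modules $\Omega(a,b)$ of \cite{LZ}; see \cite{OW} for
this identification. If $N$ is an outer tensor product of $\fa_{k_a}$-modules $N_a$, then $I_S(N)$ is the tensor
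product of the $I_{\{a\}}(N_a)$. So the simple tensor products of modules $\Omega(a,b)$ with a smooth module, found in
\cite{TZ1,TZ2}, are special cases of Theorem~\ref{thm1}. The modules of \cite{MW,OW,Ph} are generated by a vector $v$
with $\dim\V_+v<\infty$. By Subsection~\ref{s3.3}, all their simple subquotients occur in Theorem~\ref{thm1}.

\subsection{Modules from Weyl algebras}\label{s4.3}

Let $0\in S$, $|S|=n$, and $k_a=3$ for all $a$. The elements $\lv_1^a,\lv_2^a,\lv_3^a$ span a direct sum
$\mathfrak{m}\subset\fa_\bk$ of $n$ Heisenberg algebras, and $U(\mathfrak{m})/(\lv_3^a-1:a\in S)$ is the Weyl algebra $A_n$.
For a simple $A_n$-module $P$ put
\begin{displaymath}
N_P:=U(\fa_\bk)\otimes_{U(\mathfrak{m})}P=\C[\lv_0^a:a\in S]\otimes P.
\end{displaymath}
Here $\lv_3^a$ acts by the substitution $\lv_0^a\mapsto\lv_0^a-3$, so $N_P$ is regular. The difference operators
$\lv_3^a-1$ commute, are locally nilpotent, and have common kernel $P$. Hence $N_P$ is simple and determines $P$. By
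Theorem~\ref{thm1}, the map $P\mapsto\Ind_\theta^S(N_P)$ embeds the set of isomorphism classes of simple $A_n$-modules
into our list.

Now take $n=2$ and let $P$ be $A_1$, viewed as a simple module over $A_1\otimes A_1^{\mathrm{op}}\cong A_2$. Then
$\Ind_\theta^S(N_P)$ is not a tensor product of smooth modules over the two algebras $\fg_a$. If it were, then passing to
$N_P$, and further to $P$, would express $P$ as an outer tensor product of two simple $A_1$-modules. This is impossible,
as $A_1$ is not a semisimple $A_1$-module. So Theorem~\ref{thm2} would be false with only tensor products of one-point
modules in the list.

\subsection{Sharpness of condition \eqref{2a}}\label{s4.4}

Consider the simple module $V:=\C[t,t^{-1}]/\C$, with $\lv_it^j=jt^{i+j}$ and $\cc V=0$. For nonconstant $g$ the map
$\xi\mapsto\xi(g)$ on vector fields is injective. So $V$ violates condition~\eqref{2c} of Theorem~\ref{thm2}. Nevertheless:
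\begin{itemize}
\item all elements of $\fh$ act locally finitely on $V$;
\item the nonzero element $\lv_1\lv_3-\lv_2^2-\lv_4$ of $U(\V_+)$ annihilates $V$;
\item for any $n\geq1$, the generator $t^{-n!}$ of $V$ is killed by a power of each of $\lv_1,\dots,\lv_n$.
\end{itemize}
Hence condition~\eqref{2a} cannot be extended to $\fh$ or to nonscalar elements of $U(\V_+)$. Nor can it be replaced by
finiteness on one vector, even for many elements at once.

\section{Extension to arbitrary affine curves}\label{s5}

\subsection{The setup}\label{s5.1}

Let $X$ be a smooth irreducible affine curve with smooth completion $\overline X$. The points of
$\overline X\setminus X$ are the punctures, and the points of $X$ are ordinary. A {\em projective representation} of
$\Vect(X)$ is a linear map $\rho:\Vect(X)\to\mathrm{End}(L)$ such that every
$[\rho(\xi),\rho(\eta)]-\rho([\xi,\eta])$ is a scalar. We identify two such maps if their difference is scalar valued.
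This covers the simple modules over $\Vect(X)$ and over its finite dimensional central extensions, that is, over the
Krichever--Novikov algebras.

For a finite set $S\subset\overline X$, expansion in fixed local coordinates gives a homomorphism from $\Vect(X)$ to the
quotient $\overline{\fg}_S$ of $\fg_S$ by its center. So each simple smooth $\fg_S$-module pulls back to a projective
representation of $\Vect(X)$.

Call $x\in\Vect(X)$ {\em exceptional} if it extends to a regular vector field on $\overline X$ which vanishes at all
punctures. A nonzero regular vector field with a zero exists only on $\mathbb{P}^1$, where it has at most two zeros.
Thus the only nonzero exceptional fields are the multiples of $t\partial$ for $X\cong\C^*$, and the fields
$(\alpha t+\beta)\partial$ for $X\cong\C$.

\begin{theorem}\label{thm4}
Let $S\subset\overline X$ be a finite set which omits at least one puncture. Then the pullback of any module from
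Proposition~\ref{proploc} is irreducible, and some non-exceptional vector field acts on it locally nilpotently.

Conversely, every irreducible projective representation of $\Vect(X)$ in which a non-exceptional field $x$ acts locally
finitely is such a pullback, with $S$ the set of zeros of $x$ in $\overline X$.
\end{theorem}

Exceptional fields have to be excluded, as the module $\mathcal{O}(X)/\C$ shows, just as in Subsection~\ref{s4.4}. For
all curves other than $\C$ and $\C^*$, the theorem applies to every nonzero $x$.

\subsection{The argument}\label{s5.2}

If $S$ omits a puncture, then $Y:=X\cup S$ is affine. Let $J_S\subset\mathcal{O}(Y)$ be the ideal of $S$, and put
$\fk_n:=J_S^n\Vect(Y)\subset\Vect(X)$. Since $Y$ is affine, we have
\begin{equation}\label{eqcrt2}
\Vect(X)/\fk_{n+2}\cong\overline{\fg}_S/\fg_S^{(n)}.
\end{equation}
As in Subsection~\ref{s2.4}, it follows that pullbacks of simple smooth modules are irreducible. As in
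Subsection~\ref{s3.4}, all elements of $\fk_n$ act on them locally nilpotently when $n$ is large. Since $\fk_n$ is infinite
dimensional, it contains non-exceptional fields.

For the converse, let $(\rho,L)$ and $x$ be given, and let $S$ be the set of zeros of $x$. As $x$ is not exceptional,
$S$ omits a puncture. We keep the notation above, and note that $x\in\Vect(Y)$.

{\bf Step 1: $\Vect(Y)$ is finitely generated over $\C[\ad x]$.}
For $b\in\overline X\setminus Y$ put $d_b:=1-\ord_bx\geq1$. Let $G_n$ be the finite dimensional space of all
$\xi\in\Vect(Y)$ with $\ord_b\xi\geq-nd_b$ for every such $b$. We have $\ord_b[x,\xi]\geq\ord_b\xi-d_b$, with equality
if $\ord_b\xi\neq\ord_bx$. Hence, for $n\geq2$, the operator $\ad x$ induces an injection $G_n/G_{n-1}\to G_{n+1}/G_n$.
For large $n$ both spaces have dimension $\sum_bd_b$, by the Riemann--Roch theorem, so this injection is bijective.
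Thus some $G_n$ generates $\Vect(Y)$.

{\bf Step 2: some $\fk_n$ kills a nonzero vector.}
Take $0\neq v\in L$ and put $E:=\C[\rho(x)]v$. Let $H$ be the quotient of $\Hom_\C(E,L)$ by the line spanned by the
inclusion map. The element $x$ acts locally finitely on $H$, and the map $\Vect(Y)\to H$ defined by $\rho$ is
$x$-equivariant. Its kernel $\fk$ consists of the fields acting on $E$ by scalars, so it is an $\ad x$-stable
subalgebra. By Step~1, it has finite codimension. By Lemma~\ref{lemcodim}, it contains some $\fk_n$. After changing
$\rho$ by scalars, we may assume that $\rho(\fk_n)v=0$. The restriction of $\rho$ to $\fk_n$ is then a genuine
representation, as one sees by applying the scalars $[\rho(\xi),\rho(\eta)]-\rho([\xi,\eta])$ to $v$.

{\bf Step 3: every vector is killed by some $\fk_m$.}
Since $Y$ is smooth, the functions $\xi(f)$ with $\xi\in\fk_m$ and $f\in\mathcal{O}(Y)$ span $J_S^m$. So \eqref{eqid} gives
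$\fk_{2m}\subset[\fk_m,\fk_m]$. Suppose that $\rho(\fk_m)w=0$ with $m\geq n$, and let $\eta\in\Vect(X)$. Choose $r\geq m$
with $[\fk_r,\eta]\subset\fk_m$. Then $\rho(\fk_r)\rho(\eta)w\subset\C w$. Hence $\rho(\eta)w$ is killed by
$[\fk_r,\fk_r]\supset\fk_{2r}$. The claim now follows from the irreducibility of $L$.

{\bf Step 4: passing to $\fg_S$.}
By Step~3 and \eqref{eqcrt2}, the map $\rho$ extends by continuity, as in Subsection~\ref{s2.4}, to a projective
representation of $\overline{\fg}_S$ in which each vector is killed by some $\fg_S^{(m)}$. The span of all $\lv_i^a$ in
$\overline{\fg}_S$ is a direct sum of copies of $\Vect(\C^*)$ and $\fw$. These two algebras are perfect, and their
universal central extensions are $\V$ and $\fw$, see \cite{Fu}. So there are scalars $\lambda_i^a$ such that the operators
$\rho(\lv_i^a)+\lambda_i^a$ define a genuine representation of the corresponding sum of copies of $\V$ and $\fw$, with
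central elements acting by scalars.

For large $i$ these operators act on $v$ by $\lambda_i^a$. Taking commutators, we find that $\lambda_i^a=0$ for all large
$i$. So the $\lambda_i^a$ define a continuous linear form on $\overline{\fg}_S$. Adding it to $\rho$ turns $L$ into a
simple smooth $\fg_S$-module whose pullback is the given representation. Proposition~\ref{proploc} completes the proof
of Theorem~\ref{thm4}.

\end{document}
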